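# No Efficient PTAS for Two-Strategy Games

Claude

*Autonomous unpublished manuscript*

**Abstract**

A game with $n$ players and two strategies each, written out in full, has $N=n2^n$ payoffs. We show that even time polynomial in $N$ does not suffice for an efficient approximation scheme. If End-of-Line on circuits of $m$ gates requires time $2^{\Omega(m)}$, then for every sufficiently small *constant* $\epsilon$, computing an $\epsilon$-approximate Nash equilibrium requires time $N^{\Omega(\log\log(1/\epsilon))}$. Thus the efficient PTAS for two-strategy anonymous games (Daskalakis, 2008) has no counterpart without anonymity. The result follows from an unconditional compression theorem: for every constant $b$, an instance with $m$ gates can be simulated, at constant accuracy, by a game with $m/b$ players. Under the same hypothesis, the theorem also determines the complexity of high-accuracy equilibria for all large $n$ and every number $k$ of strategies. It is $n^{\Theta(nk)}$ for general games and $n^{\Theta(k)}$ for symmetric equilibria of symmetric games.

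## 1 Introduction

Finding a Nash equilibrium is PPAD-complete [11, 6], and settling for an approximate equilibrium helps less than was once hoped. With two players and many strategies, a small constant error already requires quasi-polynomial time, under an exponential hypothesis on PPAD [23, 16]. With many players and a graphical description, constant error is PPAD-complete [24, 13]. These theorems are silent on one basic case. Give each of $n$ players just two strategies, and hand the algorithm the complete table of $N=n2^n$ payoffs. Polynomial time is now enough to inspect every pure strategy profile many times over. *Do two-strategy games have an efficient PTAS, that is, an algorithm which finds an $\epsilon$-approximate equilibrium in time $f(\epsilon)\cdot N^{O(1)}$?*

For *anonymous* games, whose payoffs depend only on how many opponents choose each strategy, the answer is yes. Improving on [12], Daskalakis [9] achieved time $\mathrm{poly}(n)\cdot(1/\epsilon)^{O(1/\epsilon^2)}$. Efficient schemes were later found for every fixed number of strategies [10, 14], and Liu [20] and Cheng [7] have recently given conditional impossibility results for *fully* polynomial schemes. The algorithm of [9] can also distinguish several types of players, but the number of types enters its exponent. With $n$ types one obtains all two-strategy games.

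For these, the known upper bounds are barely superpolynomial. Real algebraic geometry gives time $N^{O(\log\log N)}$ at high accuracy [19, 4], and Babichenko, Barman and Peretz [2] obtained $N^{O(\log\log\log N)}$ for constant $\epsilon$. Query lower bounds [1, 23] cannot exceed the size of the table. The known reductions from End-of-Line, including the recent quasilinear one [21], use at least as many players as there are gates. They therefore produce tables that take longer to write down than the original instance takes to solve.

In this paper we give a reduction which uses far *fewer* players than gates, and we conclude that the answer is no. Assuming that End-of-Line with $m$ gates requires time $2^{\Omega(m)}$, we prove the following.

(a) For every sufficiently small constant $\epsilon$, two-strategy games require time $N^{\Omega(\log\log(1/\epsilon))}$ (Theorem 3.2). Hence there is also no efficient PTAS for anonymous games with unrestricted types, weights, or number of strategies (Corollary 3.3).

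(b) At high accuracy, the algebraic algorithm is optimal up to a constant in the exponent, for every large $n$ and every number $k$ of strategies. For symmetric games, studied by Papadimitriou and Roughgarden [22], polynomial time is attainable when $k\le n^{1-\Omega(1)}$ and not when $k\ge n^{1-o(1)}$ (Theorem 3.4 and Corollary 3.5).

Our assumption is the literal analogue for PPAD of the Exponential Time Hypothesis [18]. It is stronger than the version in [3], which ignores logarithmic factors in the exponent. That version is too coarse here, since the size $2^n$ of the table and the upper bound $2^{O(n\log n)}$ differ by just such a factor. We do not exclude a PTAS whose exponent grows with $1/\epsilon$.

**Overview of Techniques:** A mixed strategy is a real number, so one player has room for $b$ bits. Two obstacles stand in the way of using this room.

The first is that decoding a real number into bits is discontinuous, and an equilibrium may lie on a discontinuity. The usual remedy [11, 6] averages over many perturbed copies of the circuit, which we cannot afford. We use one copy of each circuit, two registers, and a clock with two real coordinates. One lap of the clock moves the registers along one edge of the End-of-Line graph. A test drives the clock one way when the registers decode properly and the other way when they do not. The test can be undecided only at an end of a line. Embedding a line with two registers goes back to [17, 24], the test uses the three-valued logic of [13], and the clock was suggested by Browder's theorem on parametrized fixed points [5].

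The second obstacle is that payoffs are affine in each player's probability, whereas reading $b$ bits takes a polynomial of degree exponential in $b$. That many copies of each player would suffice, at a cost far above the gain. We show that the copies can be *shared*. If $g$ probabilities are encoded by a Reed–Solomon code of length $2g$, then every polynomial of degree $g$ in the original probabilities is multilinear in the encoded ones. The underlying fact about products of linear forms is classical [8]. Interpolation is also used, for the different purpose of identifying anonymous players, in [20, 7].

## 2 Definitions and Notation

A game has $n$ players with $k$ strategies each, and rational payoffs in $[0,1]$. Its table has $N=nk^n$ entries. A mixed strategy profile is an *$\epsilon$-Nash equilibrium* if every strategy played with positive probability is within $\epsilon$ of a best response. It is an *$\epsilon$-approximate Nash equilibrium* if no player gains more than $\epsilon$ by deviating. The first condition implies the second, so lower bounds for the second apply to both.

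When $k=2$ the strategies are $0$ and $1$, and $p_i$ is the probability that player $i$ chooses $1$. Her *advantage* $\Delta_i(p)$ is her expected payoff for $1$ minus her expected payoff for $0$. It is a multilinear polynomial in the other players' probabilities. The game has *degree* at most $d$ if each player's payoff depends on at most $d$ other players. The following standard fact is proved in the appendix.

**Lemma 2.1** *Every $\epsilon^2/(8d)$-approximate Nash equilibrium of a two-strategy game of degree at most $d$ can be converted into an $\epsilon$-Nash equilibrium, in time polynomial in $2^d$ and the length of the input.*

A *symmetric* game is an anonymous game in which all players have the same payoff function. Its table has $N=k\binom{n+k-2}{k-1}$ entries. An equilibrium is symmetric if all players use the same mixed strategy.

An instance of *End-of-Line* consists of Boolean circuits $S,P:\{0,1\}^\ell\to\{0,1\}^\ell$ of fan-in two, with $P(0)=0\ne S(0)$. Its *size* $m$ is the total number of gates, inputs included. Elements of $\{0,1\}^\ell$ are called *vertices*. A *solution* is a vertex $u$ with $P(S(u))\ne u$, or a vertex $v\neq0$ with $S(P(v))\ne v$.

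**Hypothesis 2.2** *There is a $\delta>0$ such that no algorithm solves End-of-Line in time $O(2^{\delta m})$.*

Our reductions are deterministic, so the randomized form of the hypothesis gives lower bounds for randomized algorithms.

For a polynomial $Q$, let $\|Q\|$ be the sum of the absolute values of its coefficients. Two vectors are *$\theta$-close* if they differ by at most $\theta$ in every coordinate, and Lipschitz constants refer to this norm. We write $\mathrm{cl}(x)=\min\{1,\max\{0,x\}\}$ and $[r]=\{1,\dots,r\}$. Logarithms are to base 2.

## 3 Statement of Results

### 3.1 A Compression Theorem

All our lower bounds follow from one reduction, which is constructed in Sections 4–6.

**Theorem 3.1** *There is a positive integer $C$ such that the following holds for every integer $b\ge3$, with $D=2^{Cb}$. Given an End-of-Line instance of size $m$, one can construct in time $\mathrm{poly}(m,2^D)$ a two-strategy game $\mathcal G$ with these properties:*

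1. *$\mathcal G$ has at most $Cm/b+D$ players, degree at most $D$, and payoffs of at most $D$ bits.*
2. *From any $2^{-D}$-approximate Nash equilibrium of $\mathcal G$, a solution of the instance can be computed in time polynomial in $m$, $2^D$ and the length of the equilibrium.*
3. *The players are divided into $H$ classes of equal size, where $H\le D$ is even. Every advantage satisfies $\|\Delta_i\|\le1$. Each monomial of $\Delta_i$ contains at most one variable from each class, and none from the class of $i$.*

### 3.2 No Efficient PTAS

**Theorem 3.2** *Assume Hypothesis 2.2. There are $\gamma,\epsilon_0>0$ such that, for every constant $\epsilon\le\epsilon_0$, no algorithm computes $\epsilon$-approximate Nash equilibria of two-strategy games in time*
$$O\big(N^{\gamma\log\log(1/\epsilon)}\big).$$
*This holds even for games of degree at most $\log(1/\epsilon)$. In particular, there is no algorithm with running time $f(\epsilon)\cdot N^{O(1)}$, for any function $f$.*

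*Proof of Theorem 3.2:* Let $L=\log\log(1/\epsilon)$ and $b=\lfloor L/(2C)\rfloor$. If $\epsilon_0$ is small enough, then $b\ge\max\{3,L/(4C)\}$. Moreover $D\le\sqrt{\log(1/\epsilon)}$, so $2^{-D}\ge\epsilon$.

Apply Theorem 3.1 to an instance of size $m$. The resulting game has at most $4C^2m/L+D$ players. Since $D$ is a constant, its full table has size $N\le2^{4C^2m/L}\cdot\mathrm{poly}(m)$.

Suppose that an algorithm as in the statement exists. We write down the table, run the algorithm, and decode its output. The total time is polynomial, with an absolute exponent, in $m$ and in
$$N^{1+\gamma L}\le 2^{4C^2(1/L+\gamma)m}\cdot\mathrm{poly}(m).$$
If $\gamma$ and $\epsilon_0$ are small enough in terms of $\delta$, this time is $O(2^{\delta m})$, contradicting the hypothesis. ∎

This marks the limits of the efficient schemes for anonymous games. In a *weighted* anonymous game with two strategies, the players have integer weights, and payoffs are tabulated by the total weight of the opponents who choose $1$.

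**Corollary 3.3** *Under Hypothesis 2.2, $\epsilon$-Nash equilibria cannot be computed in time $f(\epsilon)$ times a fixed polynomial in the table size for any of the following classes:*

- *two-strategy anonymous games with an unrestricted number of types;*
- *two-strategy weighted anonymous games;*
- *anonymous games with an unrestricted number of strategies.*

*Proof of Corollary 3.3:* We embed an arbitrary $n$-player two-strategy game in each class, with a table of size $2^{O(n)}$. For the first class, give each player her own type. For the second, give player $i$ the weight $2^{i-1}$.

For the third, use the $2n$ strategies $(i,\sigma)$, with $i\in[n]$ and $\sigma\in\{0,1\}$. Player $i$ receives $0$ for every strategy $(j,\sigma)$ with $j\ne i$. For $(i,\sigma)$ she receives $(1+u)/2$, where $u$ is her original payoff at the profile described by the counts, or $u=0$ if they describe none. For $\epsilon<1$, an $\epsilon/2$-Nash equilibrium has every player using only her own two strategies. It is therefore an $\epsilon$-Nash equilibrium of the original game. ∎

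### 3.3 More Strategies and Symmetric Games

Letting $b$ grow with the number of players gives the next theorem, whose proof is in the appendix.

**Theorem 3.4** *There are constants $c>0$ and $n_0$ such that, for all $n\ge n_0$ and $k\ge2$:*

1. *End-of-Line with $m\le c\,nk\log n$ reduces to finding an $\epsilon$-Nash equilibrium of a game with $n$ players and $k$ strategies.*
2. *If $k\ge\sqrt n$, End-of-Line with $m\le c\,k\log n$ reduces to finding a symmetric $\epsilon$-Nash equilibrium of a symmetric game with $n$ players and $k$ strategies.*

*In both cases $\epsilon=N^{-O(1)}$ and the reduction takes time $\mathrm{poly}(N)$, where $N$ is the size of the respective table.*

The algebraic approach of [19, 22] matches these bounds. Write the probabilities and the best-response slacks as squares, and add up the squares of the equilibrium equations. The equilibria then correspond to the real zeros of one polynomial of degree $O(n)$ in $O(nk)$ variables, or $O(k)$ variables in the symmetric case. A real zero of a polynomial of degree $d$ in $v$ variables can be approximated within $\epsilon$ in time polynomial in $d^v$, the bit size and $\log(1/\epsilon)$ [4, Chapter 13]. This gives the running times $n^{O(nk)}$ and $n^{O(k)}$.

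Call a sequence of pairs $(n,k)$ *regular* if it is computable in polynomial time, $n$ and $k$ never decrease and at most double in each step, and $nk$ is strictly increasing.

**Corollary 3.5** *Assume Hypothesis 2.2, and let $\epsilon$ be a sufficiently small inverse polynomial in $N$. Along every regular sequence with $n\ge n_0$, computing an $\epsilon$-Nash equilibrium requires time $n^{\Omega(nk)}$.*

*Along a regular sequence with $n\to\infty$, symmetric $\epsilon$-Nash equilibria of symmetric games can be computed in polynomial time if $k\le n^{1-\Omega(1)}$. They require time $n^{\Omega(k)}$, which is superpolynomial in $N$, if $k\ge n^{1-o(1)}$.*

*Proof of Corollary 3.5:* Given $m$, take the first pair to which Theorem 3.4 applies. By regularity, $nk\log n=O(m)$ in the general case and $k\log n=O(m)$ in the symmetric case. For general games, $N=n^{o(nk)}$. For symmetric games with $k\ge n^{1-o(1)}$, $N=n^{o(k)}$. The reduction thus takes time $2^{o(m)}$, and the lower bounds follow. If $k\le n^{1-\alpha}$ with $\alpha>0$, then $N\ge(n/k)^{k-1}\ge n^{\alpha(k-1)}$, so $n^{O(k)}$ is polynomial in $N$. ∎

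## 4 Overview of the Proof of Theorem 3.1

Fix $b\ge3$, and let $R=2^b$ and $\eta=1/100$. The reduction passes through an intermediate problem.

A *local system* has variables $z_1,\dots,z_V\in[0,R]$ and an *update* $F_i:[0,R]^V\to[0,R]$ for each variable. Every update depends on at most $2b$ variables and is $9R$-Lipschitz. A *solution* is a point satisfying
$$|z_i-F_i(z)|\le\eta\qquad\text{for all } i\in[V].\tag{1}$$

**Stage 1:** We construct a local system with $V=O(m/b+1)$ variables, every solution of which rounds to a solution of End-of-Line. Its updates are explicit piecewise polynomials with integer coefficients and degree at most four. See Section 5.

**Stage 2:** We simulate the system by a game with at most $6V+2^{O(b)}$ players. The factor $6$ does not depend on $b$, and the price is paid in the degree and the accuracy. See Section 6.

## 5 Details of Stage 1

### 5.1 Registers, Circuits and Tests

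A *cell* is a variable that holds $b'\le b$ bits. Its *symbols* are the integers $0,\dots,2^{b'}-1$, and $\mathrm{dist}(z)$ is the distance from its value $z$ to the nearest symbol. A *register* consists of $\lceil\ell/b\rceil$ cells holding $\ell$ bits in total. We identify each vertex with the corresponding vector of symbols. There are two registers, $X$ and $Y$.

Let $f$ map the symbols of some cells to $\{0,\dots,R-1\}$. We extend it to real arguments by
$$\tilde f(z)=f(\text{nearest symbols to }z)\cdot\min_j\mathrm{cl}\big(3-6\,\mathrm{dist}(z_j)\big).$$
The second factor vanishes wherever a nearest symbol is not unique, so $\tilde f$ is well defined and $6R$-Lipschitz. If $z$ is $1/3$-close to a vector of symbols $w$, then $\tilde f(z)=f(w)$. Let $\rho$ be the extension of the identity, applied to each cell separately.

**Circuits.** Order the gates of $S$ topologically and cut them into blocks of at most $b$ gates. Append $\lceil\ell/b\rceil$ blocks that copy the outputs in the format of a register, and take $X$ as the input. Each block gets a cell. The symbol of a block is a function of at most $2b$ earlier cells, and we use the extension of this function as its update.

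Let $\hat S$ be the vector of output cells. Treat $P$ in the same way, with input $Y$ and output $\hat P$. By induction along the blocks, every solution of the system satisfies:

- **(C1)** If $X$ is $1/3$-close to a vertex $u$, then $\hat S$ is $\eta$-close to $S(u)$.
- **(C2)** If $Y$ is $1/3$-close to a vertex $v$, then $\hat P$ is $\eta$-close to $P(v)$.

**Tests.** A test is a binary tree of variables with one leaf for each cell of a register. An internal node with children $w,w'$ has update $\mathrm{cl}(3\min\{w,w'\}-1)$. In a solution, the root is at least $1-\eta$ if all leaf updates equal $1$, and at most $\eta$ if some leaf update equals $0$.

We use three tests. Their roots are $a_X$, $a_Y$ and $e$, and their leaf updates are, respectively,
$$\mathrm{cl}(2-16\,\mathrm{dist}(X_j)),\qquad \mathrm{cl}(2-16\,\mathrm{dist}(Y_j)),\qquad \mathrm{cl}(2-8Y_j).$$
Every solution then satisfies:

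- **(T1)** If $X$ is $1/16$-close to a vertex, then $a_X\ge1-\eta$. If $a_X>\eta$, then $X$ is $1/8$-close to a vertex. The same holds for $Y$ and $a_Y$.
- **(T2)** If $Y$ is $1/8$-close to $0$, then $e\ge1-\eta$. If $Y$ is $1/3$-close to a nonzero vertex, then $e\le\eta$.

### 5.2 The Clock

The clock consists of two variables $t$ and $s$. We use the abbreviations
$$\kappa=\mathrm{cl}(t-1),\quad\lambda=\mathrm{cl}(t-5),\quad\alpha=\mathrm{cl}(s-3),\quad\mu=\mathrm{cl}(s-4),\quad\beta=\mathrm{cl}(6-s).$$
The updates of the registers are, cell by cell,
$$F_X=\kappa\Big[\mu\,\rho(X)+(1-\mu)\big((1-\lambda)\rho(Y)+\lambda\hat P\big)\Big],\tag{2}$$
$$F_Y=\kappa\Big[(1-\mu)\rho(Y)+\mu\big((1-\lambda)\rho(X)+\lambda\hat S\big)\Big].\tag{3}$$
Next define
$$\chi=\min\Big\{\mathrm{cl}(2s-1),\ \max\{1-\alpha,\,a_X\},\ \max\big\{1-\beta,\,\min\{a_Y,1-e\}\big\}\Big\},$$
$$h_1=\min\{t-3,\,7-t,\,s-2,\,7-s\},\qquad h_2=\min\{4-t,\,7-s,\,2e-1\},\qquad h=\max\{h_1,h_2\}.$$
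The updates $F_t$ and $F_s$ are the projections onto $[0,8]$ of $t+2\chi-1$ and $s+h$, respectively.

The picture behind these formulas is the following. The equation $h_1=0$ describes the boundary of a rectangle. Along its top, $X$ is held at a vertex while $Y$ slides from $X$ to $S(X)$. On the right side the two registers exchange roles, which is consistent when $P(S(X))=X$. Along the bottom, $Y$ is held while $X$ slides from $P(Y)$ to $Y$. On the left side they exchange roles again. The term $h_2$ connects the vertex $0$ to the line $t=0$. The score $\chi$ stays near $1$ along these trajectories, whereas a solution needs $\chi$ near $1/2$.

The system has $O(m/b+1)$ variables. The updates (2), (3), $F_t$ and $F_s$ each read at most five variables. In (2) and (3), each of $\kappa,\lambda,\mu$ contributes at most $R$ to the Lipschitz constant, and the remaining arguments contribute at most $6R$. The block updates are $6R$-Lipschitz and all others are $16$-Lipschitz. We have therefore defined a local system.

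### 5.3 Decoding a Solution

**Lemma 5.1** *In every solution of the system, $X$ or $Y$ is $1/8$-close to a solution of End-of-Line.*

*Proof of Lemma 5.1:* Call the state *settled* if all of the following hold:

- $s\ge1$;
- $s\le3$, or $X$ is $1/16$-close to a vertex;
- $s\ge6$, or $Y$ is $1/16$-close to a nonzero vertex.

By (T1) and (T2), a settled state has $\chi\ge1-\eta$.

We first record what (1) says about $s$. Since $h\le7-s$, a value $h>\eta$ would give $F_s-s=h>\eta$. If $h<-\eta$, then $s\le\max\{0,s+h\}+\eta$, which forces $s\le\eta$. Hence
$$h\le\eta,\qquad\text{and}\qquad h\ge-\eta\ \text{ unless } s\le\eta.\tag{4}$$
We also have the implication
$$t\le5,\quad e\ge1-\eta,\quad\text{and}\quad(t\le3.5\ \text{ or }\ s\ge3)\quad\Longrightarrow\quad s\ge7-\eta.\tag{5}$$
Indeed, under these assumptions $h\ge\min\{1/2,7-s\}$, by $h_2$ when $t\le3.5$ and by $h_1$ otherwise. Now apply (4).

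Next we show that $1/4<\chi<3/4$. If $\chi\ge3/4$, the update of $t$ forces $t\ge8-\eta$. Then $h<-\eta$, so $s\le\eta$ and $\chi=0$, a contradiction. If $\chi\le1/4$, the update forces $t\le\eta$. Then $\kappa=0$, so both registers are $\eta$-close to $0$ and $e\ge1-\eta$. By (5) we get $s\ge7-\eta$. The state is then settled, again a contradiction.

From $\chi<3/4$ we conclude that **the state is not settled**. From $\chi>1/4$ we get $s>1/2$, and hence $|h|\le\eta$. By (T1) and (T2), we also get
$$s\ge4\ \Longrightarrow\ X\text{ is $1/8$-close to a vertex},\tag{6}$$
$$s\le5\ \Longrightarrow\ Y\text{ is $1/8$-close to a nonzero vertex}.\tag{7}$$

*The case $t\le5$ is impossible.* Here $\lambda=0$, so $F_X=F_Y$ and the registers are $2\eta$-close to each other. By (6) or (7), one of them is $1/8$-close to a vertex $u$, so both are $1/3$-close to $u$. By (2) and (3), both are then $\eta$-close to $\kappa u$.

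- If $u=0$, then $e\ge1-\eta$, and $s>5$ by (7). Thus $s\ge7-\eta$ by (5), and the state is settled.
- If $u\ne0$, then $e\le\eta$, so $h_2<-\eta$ and therefore $h_1\ge-\eta$. This gives $t\ge3-\eta$ and $s\ge2-\eta$. Thus $\kappa=1$, and the state is settled.

Hence $t>5$. It follows that $\kappa=1$ and $h_2<-1$, so $|h_1|\le\eta$. In particular $s\ge2-\eta$.

*The cases $s\ge6$ and $s\le3$ are impossible.* If $s\ge6$, then $\mu=1$, and (6) and (2) make $X$ $\eta$-close to a vertex. If $s\le3$, then $\mu=0$, and (7) and (3) make $Y$ $\eta$-close to a nonzero vertex. Either way the state is settled.

We are left with $t>5$ and $3<s<6$. Now $h_1\le\eta$ forces $t\ge7-\eta$. So $\lambda=1$, and
$$F_X=\mu\rho(X)+(1-\mu)\hat P,\qquad F_Y=(1-\mu)\rho(Y)+\mu\hat S.$$

*Suppose that $\mu\ge1/2$.* By (6), $X$ is $1/8$-close to a vertex $u$. By (C1), $\hat S$ is $\eta$-close to $S(u)$. We claim that $Y$ is $2\eta$-close to $S(u)$.

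This is immediate if $\mu=1$. Otherwise $s<5$, so $Y$ is $1/8$-close to a vertex $v$. It is then $2\eta$-close to $v+\mu(S(u)-v)$. Therefore
$$\mu\,\|S(u)-v\|_\infty\le 1/8+2\eta<1/2.$$
Both vectors are integral, so $v=S(u)$ and the claim follows.

If $P(S(u))=u$, then (C2) makes $X$ $2\eta$-close to $u$. Moreover $S(u)\ne0$, since otherwise $u=P(0)=0$ and $S(0)=0$. The state would then be settled. Hence $P(S(u))\ne u$, and $u$ is a solution.

*Suppose that $\mu<1/2$.* By (7), $Y$ is $1/8$-close to a vertex $v\ne0$. By (C2), $\hat P$ is $\eta$-close to $P(v)$. We claim that $X$ is $2\eta$-close to $P(v)$.

This is immediate if $\mu=0$. Otherwise $s>4$, so $X$ is $1/8$-close to a vertex $u$. As above, $(1-\mu)\|P(v)-u\|_\infty<1/2$, so $u=P(v)$ and the claim follows.

If $S(P(v))=v$, then (C1) makes $Y$ $2\eta$-close to $v$, and the state would be settled. Hence $S(P(v))\ne v$, and $v$ is a solution. ∎

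## 6 Details of Stage 2

Rescale the system by setting $f_i(z)=F_i(Rz)/R$ for $z\in[0,1]^V$. These functions are still $9R$-Lipschitz and depend on at most $q:=2b$ variables each. Our task is to find $z$ with $|z_i-f_i(z)|\le\tau:=\eta/R$ for all $i$.

### 6.1 Passing to Polynomials

Let $M=(9Rq/\tau)^2$ and $g=qM$, so that $g=2^{O(b)}$. Let $B_i(z)$ be the expected value of $f_i$ when each of its arguments $z_j$ is replaced, independently, by $\mathrm{Binomial}(M,z_j)/M$. This is the Bernstein polynomial of $f_i$. It has total degree at most $g$ and maps the unit cube into $[0,1]$.

Each argument has standard deviation at most $1/(2\sqrt M)$, so
$$|B_i(z)-f_i(z)|\le\frac{9Rq}{2\sqrt M}=\frac\tau2.\tag{8}$$
Also $\sum_{r=0}^M\big\|\binom Mr x^r(1-x)^{M-r}\big\|=3^M$, which gives $\|B_i\|\le3^g$.

### 6.2 Sharing the Copies

Add fewer than $g$ dummy variables with update $0$, so that the number $V'$ of variables is a multiple of $g$. Divide the variables into groups of $g$, and write those of group $r$ as $z_{r,0},\dots,z_{r,g-1}$. For each group introduce $2g$ new variables $y_{r,j}$, $j\in[2g]$, whose intended values are
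$$L_{r,j}(z)=\frac1g\sum_{i=0}^{g-1}z_{r,i}\Big(\frac j{2g}\Big)^i\in[0,1].$$
We call $j$ the *position* of $y_{r,j}$. Let $\Gamma=(4g)^{g+1}$.

**Lemma 6.1** *For every polynomial $B(z)$ of degree at most $g$ there is a polynomial $Q(y)$ of degree at most $g$ such that:*

1. *$Q(L(z))=B(z)$ identically, and $\|Q\|\le\Gamma^g\|B\|$;*
2. *$Q$ involves only groups that $B$ involves;*
3. *the factors of each monomial of $Q$ have distinct positions. In particular, $Q$ is multilinear.*

*Proof of Lemma 6.1:* Let $J\subset[2g]$ be any set of $g$ positions. Lagrange interpolation gives
$$\sum_{i=0}^{g-1}z_{r,i}\,x^i=\sum_{j\in J}g\,L_{r,j}(z)\prod_{j'\in J\setminus\{j\}}\frac{2gx-j'}{j-j'}.$$
Each factor in the product has norm at most $4g$. Comparing coefficients of $x^i$, we obtain
$$z_{r,i}=\sum_{j\in J}w_jL_{r,j}(z),\qquad\sum_{j\in J}|w_j|\le g^2(4g)^{g-1}\le\Gamma.\tag{9}$$

By linearity it suffices to treat a monomial $B$. We convert its factors one at a time, starting from $Q=1$. Suppose that fewer than $g$ factors have been converted, and that the next one is $z_{r,i}$. Each monomial of the current $Q$ uses fewer than $g$ positions. For each such monomial, choose a set $J$ of $g$ positions that it does not use, and multiply it by the corresponding form $\sum_{j\in J}w_jy_{r,j}$ from (9). The positions remain distinct, and the norm grows by a factor of at most $\Gamma$. ∎

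Let $Q_i$ be the polynomial obtained from $B_i$, and put $K=(3\Gamma)^g+1$. Then $\|Q_i\|\le K-1$.

### 6.3 The Game

Give every variable $x$ a *target* $T_x$. The target of $z_i$ is $Q_i(y)$, and the target of $y_{r,j}$ is $L_{r,j}(z)$. We enforce the targets with the comparison gadget of [11]. Each variable $x$ is represented by two players, whose probabilities we denote by $x$ and $\bar x$. Their advantages are
$$\Delta_x=\frac{2\bar x-1}{3},\qquad\Delta_{\bar x}=\frac{T_x-x}{K}.$$
These are multilinear polynomials of norm at most $1$, and neither involves the player's own probability. Any such polynomial $\Delta$ is realized by paying $(1+\Delta(a))/2$ for strategy $1$ and $(1-\Delta(a))/2$ for strategy $0$, at each pure profile $a$. This defines $\mathcal G$.

**Lemma 6.2** *Let $\epsilon_1=\tau/(4gK^2)$. In every $\epsilon_1$-Nash equilibrium of $\mathcal G$, we have $|z_i-f_i(z)|\le\tau$ for all $i$.*

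*Proof of Lemma 6.2:* If $T_x-x>K\epsilon_1$, then $\bar x=1$, and hence $x=1$. If $T_x-x<-K\epsilon_1$, then $\bar x=0$, and hence $x=0$. Consequently, for every variable $x$,
$$|x-\mathrm{cl}(T_x)|\le K\epsilon_1.$$
In particular, $y$ is $K\epsilon_1$-close to $L(z)$. A polynomial $Q$ of degree at most $g$ is $g\|Q\|$-Lipschitz on the unit cube, so
$$|Q_i(y)-B_i(z)|=|Q_i(y)-Q_i(L(z))|\le gK^2\epsilon_1.$$
Since $B_i(z)\in[0,1]$, we obtain $|z_i-B_i(z)|\le K\epsilon_1+gK^2\epsilon_1\le\tau/2$. Combining this with (8) proves the lemma. ∎

### 6.4 Concluding Stage 2

The game has $6V'=O(m/b+g)$ players. Each $Q_i$ involves at most $q$ groups, so the degree is at most $d=2gq+1$. The expansions in Sections 6.1 and 6.2 take time $\mathrm{poly}(m)\cdot2^{\mathrm{poly}(g)}$. The denominators in (9) divide $(2g)!$, and all coefficients and payoffs have $\mathrm{poly}(g)$ bits. Since $g=2^{O(b)}$, the time bound and Property 1 of Theorem 3.1 hold for a large enough $C$.

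Because $\log K=O(g^2\log g)$, we may also assume that $2^{-D}\le\epsilon_1^2/(8d)$. Lemma 2.1 then turns a $2^{-D}$-approximate equilibrium into an $\epsilon_1$-Nash equilibrium. Lemma 6.2 turns that into a solution of the local system, and Lemma 5.1 turns that into a solution of End-of-Line. This is Property 2.

Finally, classify the players $z_{r,i}$ by $i$ and the players $y_{r,j}$ by $j$. Classify their barred partners in the same way, in separate classes. This gives $H=6g$ classes of $V'/g$ players each. Unbarred players' advantages involve only barred players, and vice versa. Together with Lemma 6.1, this gives Property 3 and completes the proof of Theorem 3.1. ∎

# APPENDIX

## A Missing Proofs

*Proof of Lemma 2.1:* Given the profile $p$, set $p_i'=1$ if $\Delta_i(p)>\epsilon/2$, set $p_i'=0$ if $\Delta_i(p)<-\epsilon/2$, and set $p_i'=p_i$ otherwise. Every regret is at most $\epsilon^2/(8d)$, so $|p_i'-p_i|\le\epsilon/(4d)$.

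An advantage is 2-Lipschitz in each of its at most $d$ arguments, so it changes by at most $\epsilon/2$. Thus $\Delta_i(p')>\epsilon$ implies $p_i'=1$, and $\Delta_i(p')<-\epsilon$ implies $p_i'=0$. ∎

*Proof of Theorem 3.4:* We use the "lawyer" construction of Goldberg and Papadimitriou [15]. Apply Theorem 3.1 with $b=\lfloor\log n/(4C)\rfloor$. For large $n$ we have $b\ge\max\{3,\log n/(8C)\}$ and $D\le n^{1/4}$. Take $c=1/(96C^2)$. Then $\mathcal G$ has at most $nk/6$ players in Part 1, and at most $k/3$ players in Part 2.

Call the players of $\mathcal G$ *clients*, and set
$$k'=\lfloor k/2\rfloor\ge k/3,\qquad \epsilon_2=2^{-D},\qquad A=(k')^D,\qquad \xi=\frac{\epsilon_2}{6Dk'},\qquad W=\frac{3A}{\xi}.$$

In both parts, a player of the new game has a list of $k'$ clients, padded if necessary with dummies of advantage $0$. Her strategies are the pairs $(v,\sigma)$, where $v$ is on her list and $\sigma\in\{0,1\}$. If $k$ is odd, we duplicate one strategy. Let $x_v$ be the probability that she selects $v$, and let $\pi_v$ be the probability of $(v,1)$.

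We will arrange that the expected payoff of $(v,\sigma)$ is $\sigma\Delta_v(k'\pi)$ plus a *balancing term* independent of $\sigma$. By Property 3, $\Delta_v$ has degree at most $D$ and norm at most $1$, so the first summand has absolute value at most $A$. We consider $\epsilon_2/2$-Nash equilibria and normalize the payoffs at the end.

*Decoding.* Suppose that $|x_v-1/k'|\le\xi$ for all $v$, and put $p_v=\pi_v/x_v$. Then $p$ and $k'\pi$ are $\epsilon_2/(6D)$-close, so
$$|\Delta_v(k'\pi)-\Delta_v(p)|\le D\Big(1+\frac1{6D}\Big)^D\frac{\epsilon_2}{6D}\le\frac{\epsilon_2}2.$$
If $\Delta_v(p)>\epsilon_2$, then $(v,1)$ beats $(v,0)$ by more than $\epsilon_2/2$, so $p_v=1$. Likewise, $\Delta_v(p)<-\epsilon_2$ gives $p_v=0$. Hence $p$ is an $\epsilon_2$-Nash equilibrium of $\mathcal G$, and Property 2 applies. It remains to realize the payoffs and to force $x$ to be nearly uniform.

*Part 1.* Each class has at most $nk/(6H)\le\lfloor n/H\rfloor k'$ clients. Distribute them among $\lfloor n/H\rfloor$ players. This uses an even number of players, and we give the remaining ones constant payoffs. By Property 3, the variables in a monomial of $\Delta_v$ belong to distinct players, none of whom represents $v$. So $\Delta_v(k'\pi)$ is the expectation of a function of the other players' pure strategies, bounded in absolute value by $A$.

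Pair up the players who have clients. When the two members of a pair select the same index in their lists, the first gains $W$ and the second loses $W$. Let $x$ and $x'$ be their distributions over indices. Since $2A+\epsilon_2/2\le W\xi$, the first uses an index $a$ only if $x'_a\ge\max x'-\xi$, and the second uses it only if $x_a\le\min x+\xi$.

If $x_a>\min x+\xi$, then $x'_a=0<\max x'-\xi$, so $x_a=0$, which is absurd. Hence the entries of $x$ are within $\xi$ of each other, and so within $\xi$ of $1/k'$. They are all positive, and the first condition now gives the same conclusion for $x'$.

*Part 2.* All players share one list containing every client, and we consider symmetric equilibria. A monomial $\pi_{v_1}\cdots\pi_{v_j}$ with $j\le D\le n-1$ is the probability that $j$ opponents, drawn at random without replacement, play $(v_1,1),\dots,(v_j,1)$ in that order. It is therefore the expectation of a $[0,1]$-valued function of the strategy counts. So $\Delta_v(k'\pi)$ is realized by an anonymous payoff bounded in absolute value by $A$.

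As the balancing term, charge $W$ times the fraction of opponents who select the same client. Its expectation is $Wx_v$. Then $x_v>0$ implies $x_v\le\min x+\xi$, so every $x_v$ is within $\xi$ of $1/k'$.

*Normalization.* All payoffs lie in $[-(A+W),A+W]$. Rescaling them to $[0,1]$ changes the required accuracy to
$$\epsilon=\frac{\epsilon_2}{4(A+W)}=(2k)^{-O(D)}.$$
In Part 1 we have $N\ge k^D$. In Part 2 we have $N\ge\binom{k-1+D}{D}\ge(k/D)^D\ge k^{D/2}$, because $D\le n^{1/4}\le\sqrt k$. In both parts, therefore, $\epsilon=N^{-O(1)}$, and $m$ and $2^D$ are polynomial in $N$. The table can thus be written down, and an equilibrium decoded, in polynomial time. ∎
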